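# Coisotropic branes on a torus are a square root of Floer theory on its double

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every linear symplectic torus with B-field, we construct a dg category of all linear coisotropic branes that extends the Floer category of affine Lagrangians. The Floer complex of two lifted branes in Qin's doubled torus is the tensor product of a morphism complex of this category with the complex conjugate of another. This holds at chain level and respects composition, with no assumption of transversality, ampleness or existence of a mirror. We deduce the additive part of Qin's "u-part" conjecture and determine the exact scalar by which its multiplicative part fails. We also prove T-duality for this category, and mirror symmetry when the mirror is projective.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. Let $T=V/\Lambda$ carry a constant symplectic form $\omega$ and a constant B-field $B$. Kapustin and Orlov [KO] argued that its Fukaya category should be enlarged by coisotropic branes. Qin [Q] lifted each linear coisotropic brane $C$ to a Lagrangian brane $\mathbf C$ in a twisted double $\mathbb T=T\times T^\vee$. He proposed to define morphisms as a "u-part" $HF_u$ of the Floer cohomology of the lifts.

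### Previous results

- Qin's main theorem [Q, Theorem 5.4] treats Lagrangians mirror to line bundles with ample difference. It gives $HF_u(\mathbf L,\mathbf L')\cong HF(L,L')$ and asserts compatibility with products. He conjectures this for all Lagrangian branes (Conjecture 5.6), conjectures T-duality (Conjecture 6.2), and predicts a tensor decomposition of $HF(\mathbf L,\mathbf L')$. Halmrast [Ha] proves an additive B-model analogue for line bundles with equal Chern class.
- Mirror symmetry for affine Lagrangians in fibred tori is developed in [PZ, F2, KS].
- Aldi and Zaslow [AZ] compute coisotropic examples on $T^4$. Chan, Leung, Li, Suen and Yau [CLLSY] match the endomorphism algebra of one space-filling brane, and its action on morphisms from SYZ fibres, with the mirror.
- Antweiler, Cortés, Holstein, Röser and Witte [ACHRW], using [AB], attach to every generalized complex torus a T-duality invariant category of modules over a noncommutative Dolbeault algebra. They construct modules for affine Lagrangians and identify their morphism spaces with Floer cohomology. They also compute the endomorphisms of a space-filling brane. They state the identification with the Fukaya category as a conjecture.

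### New results

Put $\Gamma=\Lambda\oplus\Lambda^*$. The space $V\oplus V^*$ has a split form $Q$ and a complex structure $J$. In §3 we encode a brane by a pair $(Z,\chi)$, where $Z$ is the direction of its lift and $\chi$ is a semicharacter of $\Gamma\cap Z$. Two branes $C,C'$ with the same $Z$ determine a Lagrangian brane $\mathbf L(C,C')$ in $\mathbb T$. Qin's lift is $\mathbf C=\mathbf L(C,C^\circ)$, where $C^\circ$ passes through the origin and its holonomy there is his auxiliary sign function $(-1)^\xi$. We write $\mathcal F$ for the Floer complexes of §2, and $HF$ for their cohomology.

**Theorem A.** *For every $(T,\omega,B)$ there is a dg category $\mathcal A(T)$ with the following properties. Its objects are the linear coisotropic branes of all dimensions and ranks, and their shifts.*

1. *(Doubling.) There are isomorphisms of complexes, strictly compatible with composition,*
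$$\mathcal A(C_0,C_1)\,\hat\otimes\,\overline{\mathcal A(C_0',C_1')}\;\cong\;\mathcal F\big(\mathbf L(C_0,C_0'),\mathbf L(C_1,C_1')\big).$$
*In particular, $HF(\mathbf C_0,\mathbf C_1)\cong H\mathcal A(C_0,C_1)\otimes\overline{H\mathcal A(C_0^\circ,C_1^\circ)}$, compatibly with products.*
2. *The full subcategory of Lagrangian branes is isomorphic to $\mathcal F(T)$.*
3. *$H\mathcal A(C_0,C_1)$ vanishes unless $\chi_0=\chi_1$ on $\Gamma\cap Z_0\cap Z_1$. In that case it is a shift of $\mathbb C^d\otimes\bigwedge^{0,*}(Z_0\cap Z_1)^*$. Here $d^2$ is the number of components of the intersection of the subtori $Z_i/(\Gamma\cap Z_i)$.*
4. *(T-duality.) Up to quasi-equivalence, $\mathcal A(T)$ depends only on $(\Gamma,Q,J)$. In particular $\mathcal A(T,B+i\omega)\simeq\mathcal A(T^\vee,(B+i\omega)^{-1})$ whenever $B+i\omega$ is invertible. For $B=0$ this restricts to $\mathcal F(T)\simeq\mathcal F(T^\vee)$.*
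5. *(Mirror symmetry.) If $T$ has a projective SYZ mirror $\check T$, the split-closed derived category of $\mathcal A(T)$ is equivalent to $D^b\mathrm{Coh}(\check T)$.*

Now let $L_i$ be rank one Lagrangian branes with directions $\ell_i$. Qin defines $HF_u(\mathbf L_0,\mathbf L_1)$ as the part of $H^{0,*}(\mathbf L_0\cap\mathbf L_1)$ that is invariant under translations along $T^\vee$. Let $\Pi$ average over these translations and take the $(0,*)$ part, and put $\mu_u^2=\Pi\mu^2$. For transverse branes this is Qin's product.

Call $L_0,L_1$ *compatible* if $\xi_0=\xi_1$ on $\Lambda\cap\ell_0\cap\ell_1$. Transverse pairs are compatible, and so are all pairs when $B=0$ and $\xi=0$. For a compatible pair, let $\vartheta_{01}\in HF(L_0^\circ,L_1^\circ)$ generate $H^0$ of the component of $L_0^\circ\cap L_1^\circ$ through the origin.

**Theorem B.**

1. *For compatible pairs, $HF_u(\mathbf L_0,\mathbf L_1)=HF(L_0,L_1)\otimes\bar\vartheta_{01}$. For other pairs, $HF_u=0$.*
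2. *For pairwise compatible branes, $\mu_u^2=\bar c_{012}\,\mu^2$ up to the Koszul sign, where $c_{012}$ is the coefficient of $\vartheta_{02}$ in $\vartheta_{12}\vartheta_{01}$.*
3. *These scalars cannot be normalized away. The product $\mu^2_u$ is not associative, even for ample differences on $T^2$.*

Thus the product assertion of [Q, Theorem 5.4] needs a correction, which we give at the end of §9.

**Scope.** As in [Q], Floer theory means the affine theory over $\mathbb C$, whose product is a sum over affine triangles. For non-transverse branes we use the Morse–Bott form (2.3) of that sum. We prove that the de Rham model $\mathcal F$ has this cohomology and product. We make no claim about higher holomorphic polygon counts or non-affine Lagrangians.

**Sources of ideas.** The model $\mathcal F$ is a Witten deformation in the style of [KS, PS, Ka]. Irrational polarizations appear in [F1]. The pairs $(Z,\chi)$ are analogous to Polishchuk's Lagrangian pairs [P]. Our use of Heisenberg modules follows Weil [W] and Rieffel [R].

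## 2. Floer complexes of affine Lagrangians

Call a complex of Fréchet spaces *split* if it is the direct sum of a continuously contractible complex and a finite-dimensional complex with zero differential. Completed tensor products of split complexes are split and satisfy the Künneth formula. We use two examples.

- **(E1)** The map $\partial_t+ct:\mathcal S(\mathbb R)\to\mathcal S(\mathbb R)$, for real $c\ne0$. Hermite expansion shows that this complex is split. Its cohomology is spanned by $e^{-|c|t^2/2}$, in degree $0$ if $c>0$ and in degree $1$ if $c<0$.
- **(E2)** Let $\eta$ be a proper map from a discrete set to a finite-dimensional Hermitian space $H$. Take the $\bigwedge H$-valued functions that decay rapidly in $|\eta|$, with differential $\eta\wedge$. The homotopy $(\eta\wedge)^*/|\eta|^2$ contracts the part supported on $\eta\neq0$.

A *Lagrangian brane* is a connected affine Lagrangian subtorus $L$, with direction $\ell$, and a Hermitian bundle $E$ with an irreducible unitary connection $\nabla$ of curvature $2\pi iB|_L$. On the preimage $\tilde L\subset V$, put
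$$\nabla^\flat=\nabla-\pi iB(v,dv),\qquad D_\lambda s(v)=e(-\tfrac12B(\lambda,v))\,s(v+\lambda)\quad(\lambda\in\Lambda).\tag{2.1}$$
Then $\nabla^\flat$ is flat, it commutes with each $D_\lambda$, and $D_\lambda D_{\lambda'}=e(\frac12B(\lambda,\lambda'))D_{\lambda+\lambda'}$. Conversely, such data on $\tilde L$ determine $(E,\nabla)$.

Fix a Lagrangian splitting $V=Y\oplus P$, not necessarily rational, and consider branes with $\ell\cap P=0$. The *chord manifold* of $L_0,L_1$ is
$$\mathrm{Ch}=(\tilde L_1\times_Y\tilde L_0)/\Lambda .$$
It is locally isomorphic to $Y$, and the map $p=v_1-v_0:\mathrm{Ch}\to P$ is proper.

Consider smooth kernels $a(v_1,v_0)\in\mathrm{Hom}(E_0,E_1)\otimes\bigwedge Y^*$ on $\tilde L_1\times_Y\tilde L_0$, acting by $(as)(v_1)=\sum_{v_0}a(v_1,v_0)s(v_0)$. Let $\mathcal F(L_0,L_1)$ consist of those that commute with all $D_\lambda$ and whose derivatives of every order decay rapidly in $p$. These are the Schwartz forms on $\mathrm{Ch}$ with values in a flat unitary bundle. Composition of kernels and the differential
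$$\delta a=d^\flat a+2\pi\,\omega(p,\cdot)\wedge a$$
define a dg category $\mathcal F(T)$. We adjoin formal shifts to all our dg categories.

Write $\ell_i$ as the graph of $S_i:Y\to P$. Diagonalizing the symmetric form $q_{ij}=\omega((S_j-S_i)\cdot,\cdot)$ gives $Y=K_{ij}\oplus Y_{ij}^+\oplus Y_{ij}^-$. Its kernel $K_{ij}$ is identified with $\ell_i\cap\ell_j$, and $\iota_{ij}=\dim Y^-_{ij}$ is the Maslov index. Put $K_{012}=K_{01}\cap K_{12}$. Let $\mathbf K_{ij},\mathbf K_{012}$ be the corresponding subtori of $T$, and choose orientations.

**Proposition 2.1.** *The complex $\mathcal F(L_0,L_1)$ is split, and*
$$HF(L_0,L_1)=H^*(L_0\cap L_1;\mathrm{Hom}(E_0,E_1))[-\iota_{01}].$$
*The product $\mu^2$ vanishes unless*
$$\iota_{01}+\iota_{12}=\iota_{02}+\dim K_{02}-\dim K_{012}.\tag{2.2}$$
*If (2.2) holds, then for parallel $\mathrm{Hom}(E_i,E_j)$-valued forms $a_{ij}$ on $L_i\cap L_j$,*
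$$\int_{L_0\cap L_2}\!\mathrm{tr}\big(a_{20}\wedge\mu^2(a_{12},a_{01})\big)=\pm\sum_\Delta e\Big(\int_\Delta (B+i\omega)\Big)\int_{\mathbf K_{012}}\!\mathrm{tr}(a_{20}\wedge a_{12}\wedge a_{01}).\tag{2.3}$$
*The sum is over $\Lambda$-orbits of triples of pairwise intersecting components of $\tilde L_0,\tilde L_1,\tilde L_2$, and $\Delta$ is an affine triangle with consecutive edges on these components. The forms are evaluated at its vertices, and parallel transport along its edges is inserted in the trace. The sign is independent of $\Delta$.*

*Proof.* Each component of $\mathrm{Ch}$ is $\mathbf K_{01}\times Y_{01}^+\times Y_{01}^-$. For a suitable origin, $\omega(p,\cdot)=q_{01}(y,\cdot)+\eta_0$ with $\eta_0\in K_{01}^*$ constant. Since $p$ is proper, $\eta_0$ is a proper function of the component. It vanishes exactly on the components that contain a component of $L_0\cap L_1$. Fourier expansion on $\mathbf K_{01}$ writes the complex as a tensor product of complexes (E1) and one complex (E2). This proves the first assertion.

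The class $a_{01}$ is represented by $e^{-f_{01}}a_{01}\wedge\Theta_{01}$. Here $f_{01}=\pi q_{01}(y,y)$, and $\Theta_{01}$ is a Gaussian top form on $Y_{01}^-$ with integral $1$. By Stokes' theorem, the pairing of $a_{20}$ with the class of a cocycle $a\in\mathcal F(L_0,L_2)$ is
$$\int_{(L_0\cap L_2)\times Y_{02}^-}e^{f_{02}}\,\mathrm{tr}(a_{20}\wedge a).$$
Insert the product of the two representatives and unfold the absolutely convergent sum. Each $\Delta$ contributes an integral over $(K_{02}\oplus Y_{02}^-)/(\Lambda\cap\ell_0\cap\ell_1\cap\ell_2)$. The function $f_{01}+f_{12}-f_{02}$ is constant, and by Stokes' theorem it equals $2\pi\int_\Delta\omega$. Passing from $\nabla^\flat$-transport to $\nabla$-transport contributes $e(\int_\Delta B)$.

The projection
$$(K_{02}\oplus Y_{02}^-)/K_{012}\to Y_{12}^-\oplus Y_{01}^-$$
is injective. Indeed, a vector $y$ in its kernel has $q_{01}(y,y)\ge0$ and $q_{12}(y,y)\geq0$, while their sum $q_{02}(y,y)$ is at most $0$. This forces $y\in K_{012}$.

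If the projection is not surjective, $\Theta_{12}\wedge\Theta_{01}$ restricts to zero. It is surjective exactly when (2.2) holds. In that case the form integrates to $\pm1$ over the quotient by $K_{012}$, which leaves (2.3). ∎

## 3. Branes and their lifts

A *datum* $(\Gamma,b,J)$ consists of a lattice, an integral bilinear form such that $Q=b+b^t$ is unimodular, and a $Q$-orthogonal complex structure on $W=\Gamma\otimes\mathbb R$. Its *double* is $\mathbb T=W/\Gamma$, with symplectic form and B-field
$$\Omega=\tfrac12Q(\cdot,J\cdot),\qquad\sigma=\tfrac12(b-b^t).$$

A *null space* is a half-dimensional, $J$-invariant, $Q$-isotropic subspace. It is $\Omega$-Lagrangian. A *frame* is a decomposition $W=X\oplus M$ into null spaces. For a rational null space $Z$, put $\Gamma_Z=\Gamma\cap Z$ and $\mathbf Z=Z/\Gamma_Z$. An *object* is a pair $\alpha=(Z,\chi)$ in which $\chi:\Gamma_Z\to U(1)$ is a *semicharacter*:
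$$\chi(\gamma)\chi(\gamma')=(-1)^{b(\gamma,\gamma')}\chi(\gamma+\gamma').$$

The datum of $T$ has $\Gamma=\Lambda\oplus\Lambda^*$ and $b((v,k),(v',k'))=k'(v)$. Write $(v,k)=[v,u]$ when $k+B(v,\cdot)=\omega(u,\cdot)$. In these coordinates,
$$Q([v,u],[v',u'])=\omega(u,v')+\omega(u',v),\qquad J[v,u]=[u,-v].$$
Its double, with this $J$, is Qin's twisted double.

A *linear coisotropic brane* is a connected affine subtorus $C$, with direction $V_C$, and a Hermitian bundle with an irreducible unitary connection of constant scalar curvature $-2\pi iF$, such that
$$Z=\{(v,k):v\in V_C,\ k|_{V_C}=F(v,\cdot)\}$$
is $J$-invariant. This is the generalized complex form of the Kapustin–Orlov conditions [G]. Rank one gives the branes of [Q]. Lagrangian branes are those with $Z=[\ell,\ell]$.

Let $h_v(\lambda)$ be the holonomy along the loop $v+t\lambda$, $0\le t\le1$.

**Lemma 3.1.** *The formula $\chi(\lambda,k)=h_v(\lambda)e(k(v))$ gives a bijection between isomorphism classes of branes and objects.*

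*Proof.* The curvature condition gives
$$h_v(\lambda')h_v(\lambda)=e(\tfrac12F(\lambda,\lambda'))h_v(\lambda+\lambda'),\qquad h_{v+v'}(\lambda)=e(F(v',\lambda))h_v(\lambda),\tag{3.1}$$
where fibres are identified by parallel transport. The form $F$ is rational, since the rank times $F$ represents $c_1$. The projection of $\Gamma_Z$ to $\Lambda\cap V_C$ is the finite-index subgroup $\Lambda'=\{\lambda:F(\lambda,\Lambda\cap V_C)\subset\mathbb Z\}$. On $\Lambda'$ the holonomy is scalar by Schur's lemma. By (3.1), $\chi$ is a semicharacter independent of $v$.

Conversely, $Z$ determines $V_C$ and $F$. The restriction of $\chi$ to $\Lambda^*\cap V_C^\perp$ determines the coset $C$. Then $\chi$ prescribes $h_v$ on $\Lambda'$. By the finite Stone–von Neumann theorem, there is exactly one irreducible solution of the first equation of (3.1) with these values. It determines the bundle and connection. ∎

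Consider a rank one Lagrangian brane in $\mathbb T$ whose direction is a null space $Z$. For $w$ in its preimage and $\gamma\in\Gamma_Z$, put
$$\chi_\pm(\gamma)=h_w(\gamma)\,e\big(\sigma(w,\gamma)\pm\tfrac12Q(w,\gamma)\big).\tag{3.2}$$
These are semicharacters independent of $w$, by (3.1) with $F=-\sigma$ and the integrality of $\sigma\pm\frac12Q$. Their ratio determines the support, and either one then determines the holonomy. Every pair occurs. We write $\mathbf L(\alpha,\alpha')$ for the brane with $\alpha=(Z,\chi_+)$ and $\alpha'=(Z,\chi_-)$.

Qin's lift of $C$ consists of the points $(v,\hat v)$ with $v\in C$ and $e(\hat v(\lambda))=(-1)^{\xi(\lambda)}h_v(\lambda)$ for all $\lambda\in\Lambda\cap V_C$. It carries the pulled-back connection. Formula (3.2) gives $\chi_+=\chi$ and $\chi_-=(-1)^\xi$. So $\mathbf C=\mathbf L(C,C^\circ)$, with $C^\circ=(Z,(-1)^\xi)$.

A Lagrangian splitting $V=Y\oplus P$ gives the frame $X=[Y,Y]$, $M=[P,P]$.

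**Lemma 3.2.** *The splitting can be chosen so that $M$ is transverse to any given countable set of null spaces.*

*Proof.* Let $I$ be an $\omega$-compatible complex structure. The form $Q$ is definite on $W_\pm=\{[v,\pm Iv]\}$, and $I=\pm J$ there. So each null space is the graph of a $J$-linear isomorphism $W_+\to W_-$. Replacing $P$ by $e^{tI}P$ multiplies the isomorphism for $M$ by $e^{-2it}$. Transversality to a given null space therefore excludes only finitely many values of $e^{2it}$. ∎

For Theorem A, fix a splitting for which $M$ is transverse to all rational null spaces. Floer complexes in $\mathbb T$ are formed using $X\oplus M$.

## 4. Heisenberg groups

In §§4–6, fix any datum and frame, and consider objects transverse to $M$. Write $w=x_w+m_w\in X\oplus M$. The form
$$\beta(w,w')=b(w,w')-Q(m_w,x_{w'})$$
is alternating. For $\alpha=(Z,\chi)$, write $Z$ as the graph of $\Phi:X\to M$. Then $\phi(x,x')=Q(\Phi x,x')$ is alternating and $J$-invariant.

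Let $N_\alpha$ be generated by a central $U(1)$ and elements $\mathsf T_x$ ($x\in X$) and $\mathsf U_\gamma$ ($\gamma\in\Gamma$), with relations
$$\begin{aligned}
&\text{(R1)}\quad\mathsf T_x\mathsf T_{x'}=e(-\tfrac12\phi(x,x'))\,\mathsf T_{x+x'},\\
&\text{(R2)}\quad\mathsf U_\gamma\mathsf U_{\gamma'}=e(\tfrac12\beta(\gamma,\gamma'))\,\mathsf U_{\gamma+\gamma'},\\
&\text{(R3)}\quad\mathsf T_x\mathsf U_\gamma=e(Q(x,\gamma))\,\mathsf U_\gamma\mathsf T_x,\\
&\text{(R4)}\quad\mathsf U_\gamma=\chi(\gamma)\,\mathsf T_{x_\gamma}\qquad(\gamma\in\Gamma_Z).
\end{aligned}$$
Map $\mathsf T_x$ to $x+\Phi x$ and $\mathsf U_\gamma$ to $\gamma$ in $\tilde Z=Z+\Gamma$. Relations (R1)–(R3) define a central extension of $X\times\Gamma$. If $n,n'$ lie over $w=z+\gamma$ and $w'$, a check on generators gives
$$nn'n^{-1}n'^{-1}=e\big(Q(z,w')-Q(m_w,x_{w'})\big).\tag{4.1}$$
Hence the elements $\chi(\gamma)^{-1}\mathsf U_\gamma\mathsf T_{x_\gamma}^{-1}$, for $\gamma\in\Gamma_Z$, are central. They form a subgroup because $\beta=b-\phi$ on $Z$. So $N_\alpha$ is a central extension of $\tilde Z$ by $U(1)$.

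For two objects, put
$$H_{01}=(N_1\times_XN_0)\big/\{(t\mathsf U_\gamma,t\mathsf U_\gamma):t\in U(1),\ \gamma\in\Gamma\}.$$
The subgroup is normal by (4.1). Identify the scalar pair $(t_1,t_0)$ with $t_1/t_0$. Then $H_{01}$ is a central extension by $U(1)$ of the chord group
$$G_{01}=(\tilde Z_1\times_X\tilde Z_0)/\Gamma=\{(z_1,z_0,p)\in\mathbf Z_1\times\mathbf Z_0\times M:z_1-z_0=p\text{ in }\mathbb T\}.$$
Similarly, put $G_{012}=(\tilde Z_2\times_X\tilde Z_1\times_X\tilde Z_0)/\Gamma$.

**Lemma 4.1.** *The commutator pairing identifies $G_{01}$ with its Pontryagin dual. The closed subgroup $G_{012}\subset G_{12}\times G_{01}\times G_{02}$ is its own annihilator when the pairing on the last factor is inverted.*

*Proof.* We have $\tilde Z_i=Z_i\oplus R_i$, where $R_i=\tilde Z_i\cap M\cong\Gamma/\Gamma_{Z_i}$. By unimodularity, $e(Q)$ identifies $\mathbf Z_i$ with the dual of $R_i$. Also $G_{01}=(X\times R_1\times R_0)/\Gamma$. By (4.1), the commutator of $(z_1,z_0,p)$ with $(x,r_1,r_0)$ is
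$$e\big(Q(z_1,r_1)-Q(z_0,r_0)-Q(p,x)\big).$$
As $(z_1,z_0,p)$ ranges over all of $\mathbf Z_1\times\mathbf Z_0\times M$, this expression gives each character of $X\times R_1\times R_0$ exactly once. Its value on $\gamma\in\Gamma$ is $e(Q(z_1-z_0-p,\gamma))$. So it descends to $G_{01}$ exactly when $(z_1,z_0,p)\in G_{01}$.

By the same formula, three chords annihilate $X\times R_2\times R_1\times R_0$ exactly when their endpoints on each $\mathbf Z_i$ agree and $p_{12}+p_{01}=p_{02}$. These conditions define $G_{012}$. ∎

We next put $G_{01}$ in standard form. Let $X_0=\ker(\phi_1-\phi_0)\cong Z_0\cap Z_1$, and let $X_1$ be a complex complement in $X$. The identity component of $G_{01}$ is $\mathbf K\times X_1$, where $\mathbf K$ is the identity component of $\mathbf Z_0\cap\mathbf Z_1$.

The pairing on $X_1$ is perfect, so $X_1$ splits off orthogonally. Its complement surjects onto the dual lattice $\widehat{\mathbf K}$. Lift a basis of this lattice, and correct the lifts by elements of $\mathbf K$ so that they pair trivially with each other. This splits off $\mathbf K\times\widehat{\mathbf K}$. The remaining factor $G_f$ is discrete and self-dual, hence finite. The maximal compact subgroup $\mathbf K\times G_f$ equals $\ker p=\mathbf Z_0\cap\mathbf Z_1$. Thus
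$$G_{01}=X_1\times(\mathbf K\times\widehat{\mathbf K})\times G_f,\qquad |G_f|=|\pi_0(\mathbf Z_0\cap\mathbf Z_1)|.$$

A representation of a central extension by $U(1)$, or a function on it, has *weight one* if each $t\in U(1)$ acts by multiplication by $t$. We use two classical facts [W, Mu].

**(H1)** There is a unique irreducible unitary representation of $H_{01}$ of weight one. It and its space of smooth vectors are
$$\mathcal H_{01}=L^2(\mathbb R^r\times\widehat{\mathbf K})\otimes\mathbb C^d,\qquad\mathcal S_{01}=\mathcal S(\mathbb R^r\times\widehat{\mathbf K})\otimes\mathbb C^d,$$
where $r=\dim_{\mathbb C}X_1$ and $d^2=|G_f|$.

**(H2)** Put $\Psi_{a,a'}(g)=\langle ga,a'\rangle$. For a suitable Haar measure, $a\otimes\bar a'\mapsto\Psi_{a,a'}$ is an $L^2$ isometry. It identifies $\mathcal S_{01}\hat\otimes\overline{\mathcal S_{01}}$ with the space $\mathcal D_{01}$ of Schwartz functions of weight one on $H_{01}$. In the model (H1), this map is a shear followed by a partial Fourier transform.

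Both facts also hold for products of these groups with their centres identified. The next lemma is the classical uniqueness of the theta distribution.

**Lemma 4.2.** *Let $H\to G$ be such a Heisenberg group, with smooth vectors $\mathcal S$. Let $K=K^\perp\subset G$ be a closed subgroup, lifted homomorphically to $H$. The $K$-invariant continuous functionals on $\mathcal S$ form a line. For a suitable generator $\varepsilon$,*
$$\int_K\Psi_{a,a'}=\varepsilon(a)\overline{\varepsilon(a')}.$$

*Proof.* By (H2), the invariant functional $a\mapsto\int_K\Psi_{a,a'}$ is nonzero for some $a'$.

If $\varepsilon,\varepsilon'$ are invariant, (H2) makes $\varepsilon\otimes\bar\varepsilon'$ a distribution invariant under left and right translation by $K$. It is therefore invariant under conjugation by $K$. Conjugation acts by multiplication by the characters of $G/K$. These separate the points of $G/K$ and provide local coordinates at its identity. So the distribution is the pushforward of a distribution on $K$. By translation invariance it is a multiple of Haar measure.

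This proves uniqueness and the formula up to a constant. The constant is positive, because the integral of the positive definite function $\Psi_{a,a}|_K$ is nonnegative. ∎

## 5. The category

Let $(\alpha_i)_{i\in I}$ be a family of objects, with repetitions allowed. A *model* for this family is a linear category on $I$ with the following properties.

- The morphisms from $i$ to $j$ are the smooth vectors of an irreducible unitary representation of $H_{ij}$ of weight one. We write the action as $a\mapsto n_jan_i^{-1}$.
- Every composition map is continuous and nonzero, and
$$(n_ka'n_j^{-1})(n_jan_i^{-1})=n_k(a'a)n_i^{-1}.$$

Define $*:\mathcal D_{12}\times\mathcal D_{01}\to\mathcal D_{02}$ by
$$(f'*f)(n_2,n_0)=\sum_{n_1}f'(n_2,n_1)f(n_1,n_0).$$
The sum takes one $n_1$ over each point of $\tilde Z_1$ that has the same image in $X$ as $n_0$. This product is continuous and associative. Bump functions show that no iterated product map vanishes identically.

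**Proposition 5.1.** *There is a model satisfying*
$$\Psi_{a_{12}a_{01},\,a_{12}'a_{01}'}=\Psi_{a_{12},a_{12}'}*\Psi_{a_{01},a_{01}'}.\tag{5.1}$$
*Any two models are equivariantly isomorphic.*

*Proof.* **Composition.** The group $G_{012}$ acts on $\mathcal S_{12}\hat\otimes\mathcal S_{01}\hat\otimes\overline{\mathcal S_{02}}$ through $(n_2,n_1)$, $(n_1,n_0)$ and $(n_2,n_0)$, since the scalars cancel. Give it the Haar measure pulled back along the covering $G_{012}\to G_{02}$. Lemmas 4.1 and 4.2 give a nonzero invariant functional $\varepsilon$ with
$$\varepsilon(a_{12},a_{01},\bar a_{02})\,\overline{\varepsilon(a'_{12},a'_{01},\bar a'_{02})}=\big\langle\Psi_{a_{12},a_{12}'}*\Psi_{a_{01},a_{01}'},\Psi_{a_{02},a_{02}'}\big\rangle.$$
By (H2), the right side is $\langle t,a_{02}\otimes\bar a'_{02}\rangle$, where $t\in\mathcal S_{02}\hat\otimes\overline{\mathcal S_{02}}$ corresponds to the $*$-product.

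Fix primed vectors on which $\varepsilon=1$, and contract $t$ with $a_{02}'$. This gives an element $a_{12}a_{01}\in\mathcal S_{02}$, continuous and bilinear in its arguments, with
$$\varepsilon(a_{12},a_{01},\bar a_{02})=\langle a_{12}a_{01},a_{02}\rangle .$$
The product is equivariant because $\varepsilon$ is invariant. Letting the primed vectors vary again gives (5.1).

**Associativity.** Let $A_1,A_2$ be the trilinear maps $(a_{23}a_{12})a_{01}$ and $a_{23}(a_{12}a_{01})$. By (5.1), $A_1\otimes\bar A_1=A_2\otimes\bar A_2\neq0$. Hence $A_1=\kappa_{0123}A_2$ for a phase $\kappa_{0123}$.

Fourfold products do not vanish identically. Comparing their five bracketings gives, for a fixed $o\in I$,
$$\kappa_{0123}=\kappa_{o123}\,\kappa_{o023}^{-1}\,\kappa_{o013}\,\kappa_{o012}^{-1}.$$
Multiplying the product for each triple $(i,j,k)$ by $\kappa_{oijk}^{-1}$ makes composition associative and preserves (5.1).

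**Units.** Realize $\mathcal H_{00}$ as the $\ell^2$ twisted group algebra of $R_0$, spanned by $\ker(N_0\to X)$, with the action $n_1an_0^{-1}$. This is irreducible: $X$ acts on the basis lines by distinct characters, and $R_0$ permutes them transitively. The function $\Psi_{1,1}$ is the unit for $*$. So by (5.1), left and right multiplication by $1$ are phases on each morphism space. Rescale $1$ to be idempotent. Associativity then forces these phases to equal $1$.

**Uniqueness.** Identify the morphism spaces of another model with ours by (H1). By Lemma 4.2, the two compositions differ by constants $t_{ijk}\in\mathbb C^\times$. Associativity and the nonvanishing of triple products give $t_{ijk}=t_{ojk}t_{oik}^{-1}t_{oij}$. Rescaling the identifications removes these constants. ∎

Put $\nabla_xa=\frac d{dt}\big|_{0}\mathsf T_{tx}a\mathsf T_{tx}^{-1}$. These operators are derivations, and
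$$[\nabla_x,\nabla_{x'}]=-2\pi i(\phi_1-\phi_0)(x,x')$$
has type $(1,1)$. Therefore
$$\mathcal A_M(\alpha_0,\alpha_1)=\mathcal S_{01}\otimes\textstyle\bigwedge^{0,*}X^*,\qquad\bar\partial=\sum_jd\bar z_j\wedge\nabla_{\partial/\partial\bar z_j}$$
is a dg category. We define $\mathcal A(T)$ to be $\mathcal A_M$ for the frame fixed in §3.

**Proof of Theorem A(3).** Diagonalize the Hermitian form $(\phi_1-\phi_0)(x,Jx)$ on $X_1$. In (H1), each resulting complex line acts on one variable, by $\nabla_x=\partial_t$ and $\nabla_{Jx}=-ict$ with $c\neq0$ real. It contributes a complex (E1).

The space $X_0$ acts on $\ell^2(\widehat{\mathbf K})$ by characters $e(\eta)$. By (R4), $\eta$ runs once through the real covectors satisfying
$$e(\eta(x_\gamma))=\chi_0(\gamma)/\chi_1(\gamma)\qquad(\gamma\in\Gamma\cap Z_0\cap Z_1).$$
This contributes a complex (E2) with differential $2\pi i\eta^{0,1}\wedge$. Since $\eta^{0,1}=0$ only for $\eta=0$, the formula follows. The argument also shows that the morphism complexes are split. ∎

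For a space-filling brane this gives $H\mathcal A(C,C)=H^{0,*}(C)$, as predicted in [KO].

## 6. Proof of the doubling theorem

Let $(\alpha_i,\alpha_i')$ run over all pairs of objects with a common null space $Z_i$. Choose $\nu_i\in M$ with $\chi_i=\chi_i'\,e(Q(\nu_i,\cdot))$. Put $N_i=N_{\alpha_i'}$, and take a model for $(\alpha_i')$ that satisfies (5.1).

The elements $e(-Q(\nu_i,x))\mathsf T_x$ and $\mathsf U_\gamma$ satisfy the relations for $\alpha_i$. So the same category is also a model for $(\alpha_i)$, with $\nabla$ replaced by
$$\nabla-2\pi iQ(\nu_1-\nu_0,\cdot).\tag{6.1}$$
By uniqueness, we may use it for both tensor factors.

**The brane.** Drop the index $i$. Regard functions of weight one on $N$ as sections of a line bundle on $\tilde Z+\nu$, placing an element $n$ over $w$ at the point $w+\nu$. Let $\partial^r_xs(n)$ and $\partial^l_xs(n)$ be the derivatives at $t=0$ of $s(n\mathsf T_{tx})$ and $s(\mathsf T_{tx}n)$. By (4.1), $\partial^l_x=\partial^r_x+2\pi iQ(w,x)$. Define
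$$\begin{aligned}
\nabla^\flat_x&=\partial^r_x+\pi iQ(w-\nu,x)=\partial_x^l-\pi iQ(w+\nu,x),\\
D_\gamma s(n)&=e\big(\tfrac12Q(m_\gamma,x_w)-\tfrac18Q(\gamma,\gamma)\big)\,s(\mathsf U_\gamma n).
\end{aligned}\tag{6.2}$$

The connection $\partial^r$ has curvature $-2\pi i\phi$, and the added one-form has differential $2\pi i\phi$. So $\nabla^\flat$ is flat. Left translation by $\mathsf U_\gamma$ commutes with $\partial^r$ and shifts that one-form by $\pi iQ(m_\gamma,\cdot)$. The prefactor in $D_\gamma$ compensates, so $D_\gamma$ commutes with $\nabla^\flat$. By (R2) and the integrality of $b$,
$$D_\gamma D_{\gamma'}=e\big(\tfrac12b(\gamma',\gamma)+\tfrac14Q(\gamma,\gamma')\big)D_{\gamma+\gamma'}=e(\tfrac12\sigma(\gamma,\gamma'))D_{\gamma+\gamma'}.$$
So (6.2) defines a Lagrangian brane in $\mathbb T$.

On $Z+\nu$, the section $s(\mathsf T_x)=e(\frac12Q(\nu,x))$ is flat. For $\gamma\in\Gamma_Z$, the operator $D_\gamma$ multiplies it by $\chi'(\gamma)e(\frac12Q(\nu,\gamma))$. By (2.1), this eigenvalue is $h_\nu(\gamma)e(\sigma(\nu,\gamma))$. Now (3.2) gives $\chi_+=\chi$ and $\chi_-=\chi'$. The brane is therefore $\mathbf L(\alpha,\alpha')$.

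**The complex.** The prefactor in $D_\gamma$ depends only on $\gamma$ and $x_w$. So a kernel commutes with all $D_\gamma$ exactly when it descends to $H_{01}$. Thus the Floer complex is $\mathcal D_{01}\otimes\bigwedge X^*$, and its product is $*$.

The chord of $(n_1,n_0)$ is $p=w_1+\nu_1-w_0-\nu_0$. The component of $\delta$ along $\zeta\in X\otimes\mathbb C$ is $\nabla^\flat_\zeta+\pi Q(p,J\zeta)$. By (6.2), this equals
$$\partial^r_\zeta-2\pi iQ(\nu_1-\nu_0,\zeta)\quad\text{if }J\zeta=-i\zeta,\qquad\qquad\partial^l_\zeta\quad\text{if }J\zeta=i\zeta.$$
Moreover, $\partial^r_\zeta\Psi_{a,a'}=\Psi_{\nabla_\zeta a,a'}$ and $\partial^l_\zeta\Psi_{a,a'}=-\Psi_{a,\nabla_{\bar\zeta}a'}$. In view of (6.1),
$$(a\otimes\eta)\otimes\overline{(a'\otimes\eta')}\longmapsto(-1)^{|\eta'|}\,\Psi_{a,a'}\otimes\eta\wedge\bar\eta'\tag{6.3}$$
is a chain map. It is an isomorphism by (H2), and it is multiplicative by (5.1). The complexes are split, so the Künneth formula gives the statement on cohomology. This proves Theorem A(1). ∎

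## 7. Two concrete models

**Proof of Theorem A(2).** Let $L$ be a Lagrangian brane. For $y\in Y$, let $\hat y\in\ell$ be its lift. For $x=[y,y']$ and $\gamma=(\lambda,k)=[\lambda,u]$, define operators on sections over $\tilde L$ by
$$\mathsf T_x=\exp\big(\nabla^\flat_{\hat y}-2\pi i\,\omega(y',v)\big),\qquad\mathsf U_\gamma=e\big(\omega(u_P,v+\tfrac12\lambda)\big)D_\lambda,$$
where $u_P$ is the $P$-component of $u$. Relations (R1)–(R3) follow by direct commutation, using
$$\begin{aligned}
\phi([y_1,y_1'],[y_2,y_2'])&=\omega(y_2',\hat y_1)-\omega(y_1',\hat y_2),\\
\beta([\lambda,u],[\lambda',u'])&=\omega(u_P',\lambda)-\omega(u_P,\lambda')+B(\lambda,\lambda'),\\
Q(x,\gamma)&=\omega(u_P,y)+\omega(y',\lambda).
\end{aligned}$$
If $\lambda\in\ell$, then $D_\lambda=h_v(\lambda)e(B(v,\lambda))\exp\nabla_\lambda^\flat$. Hence
$$\mathsf U_\gamma\mathsf T_{x_\gamma}^{-1}=h_v(\lambda)\,e\big(k(v+\tfrac12\lambda)\big).\tag{7.1}$$
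For $\gamma\in\Gamma_Z$ we have $k(\lambda)=0$, so this gives (R4).

Each $\mathsf U_\gamma$ is $D_\lambda$ times a function on $Y$, so it commutes with the kernels in $\mathcal F^0(L_0,L_1)$. Thus $a\mapsto n_1an_0^{-1}$ is a unitary action of $H_{01}$ on the $L^2$ sections over $\mathrm{Ch}$.

This action is irreducible. A bounded operator that commutes with it commutes with multiplication by $e(\omega(y',p))$ and, by (7.1), by $e(k(v_0))$. These functions separate the points of $\mathrm{Ch}$, so the operator is a bundle endomorphism. By (7.1) it also commutes with left and right multiplication by holonomies, so it is a scalar function. That function is constant, because $H_{01}$ acts transitively on $\mathrm{Ch}$.

On kernels, $\nabla_{[y,y']}=\nabla^\flat_y-2\pi i\omega(y',p)$. By the Sobolev inequality, the smooth vectors are exactly the Schwartz sections. Composition is continuous, nonzero and equivariant, so $\mathcal F^0$ is a model.

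Finally, $y\mapsto[y,-iy]$ identifies $Y\otimes\mathbb C$ with $X^{0,1}$, and
$$\nabla_{[y,-iy]}=\nabla_y^\flat+2\pi\omega(p,y).$$
So $\bar\partial=\delta$, and Proposition 5.1 completes the proof. ∎

**Changing $b$.** Suppose $b'$ has the same symmetrization $Q$ as $b$. Then $b'-b$ is integral and alternating. Choose $\epsilon:\Gamma\to\{\pm1\}$ with
$$\epsilon(\gamma)\epsilon(\gamma')=(-1)^{(b'-b)(\gamma,\gamma')}\epsilon(\gamma+\gamma').$$
Replacing $\mathsf U_\gamma$ by $\epsilon(\gamma)\mathsf U_\gamma$ and $\chi$ by $\epsilon\chi$ identifies the categories for $b$ and $b'$.

**Proposition 7.1.** *Suppose a frame satisfies $\Gamma=\Gamma_X\oplus\Gamma_M$. Then $\mathcal A_M$ is the Dolbeault dg category of the bundles on $X/\Gamma_X$ with irreducible unitary connections of constant scalar curvature of type $(1,1)$. These include all holomorphic line bundles.*

*Proof.* We may take $b(w,w')=Q(m_w,x_{w'})$, so that $\beta=0$. The proof of Lemma 3.1, with $M=X^*$, identifies objects transverse to $M$ with these bundles. The curvature is $-2\pi i\phi$.

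Let $\mathsf T_x=\exp\nabla_x$, and let $\mathsf U_\gamma$ be multiplication by $e(Q(m_\gamma,\cdot))$. Relations (R1)–(R3) are immediate. The identity $\mathsf U_\gamma\mathsf T_{x_\gamma}^{-1}=h(x_\gamma)e(Q(m_\gamma,\cdot))$ gives (R4).

The action on $L^2(\mathrm{Hom}(E_0,E_1))$ contains all characters of the torus, the holonomies of both bundles, and lifts of all translations. It is irreducible as in the previous proof. Its smooth vectors are the smooth sections, so these form a model, and $\bar\partial$ is the Dolbeault differential. ∎

## 8. T-duality and mirror symmetry

**Proposition 8.1.** *Take two frames for the datum of $T$, and a family of objects transverse to both $M$ and $M'$. On this family, $\mathcal A_M$ and $\mathcal A_{M'}$ are quasi-equivalent. Each object corresponds to a shift of itself.*

*Proof.* By passing through a third frame from Lemma 3.2, we may assume $M\cap M'=0$. Consider the datum $(\Gamma\oplus\Gamma,(-b)\oplus b,J\oplus J)$ with the product frame. The objects
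$$\alpha\times\alpha'=(Z\oplus Z',\bar\chi\chi'),\qquad\mathsf\Delta=(\text{diagonal},1)$$
are transverse to $M\oplus M'$.

Negating $b$ and conjugating $\chi$ conjugates all scalars in (R1)–(R4). So the opposite of a model is a model for the negated datum. Completed tensor products of models are models for product objects. By Proposition 5.1,
$$\mathcal B(\alpha,\alpha')=\mathcal A_{M\oplus M'}(\mathsf\Delta,\alpha\times\alpha')$$
is a dg bimodule, contravariant over $\mathcal A_M$ and covariant over $\mathcal A_{M'}$.

By the computation in §5, the lowest cohomology of $\mathcal B(\alpha_i,\alpha_i)$ is a line. Choose a cocycle $\rho_i$ representing a generator. We claim that
$$H\mathcal A_{M'}(\alpha_0,\alpha_1)\xrightarrow{\,a\mapsto(1\otimes a)\rho_0\,}H\mathcal B(\alpha_0,\alpha_1)\xleftarrow{\,a\mapsto(a\otimes1)\rho_1\,}H\mathcal A_M(\alpha_0,\alpha_1)$$
are bijections. The three spaces have the same dimension by §5. By symmetry, it suffices to show that the first map is injective.

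Apply the doubling theorem for the product datum, with lifts of the form $\mathbf L(\alpha,\alpha)$. The three relevant Lagrangians are
$$L_0=\text{diagonal},\qquad L_1=\mathbf Z_0\times\mathbf Z_0,\qquad L_2=\mathbf Z_0\times\mathbf Z_1.$$
The class $\rho_0\otimes\bar\rho_0$ is a nonzero constant on $L_0\cap L_1$. For homogeneous $a\ne0$, the class $(1\otimes a)\otimes\overline{(1\otimes a)}$ on $L_1\cap L_2=\mathbf Z_0\times(\mathbf Z_0\cap\mathbf Z_1)$ is the pullback of a nonzero class on the second factor.

Here $K_{01}+K_{12}$ is the whole base. So $q_{02}$ is the orthogonal sum of the nondegenerate parts of $q_{01}$ and $q_{12}$, with kernel $K_{012}$. Hence (2.2) holds. Given intersecting components of $\tilde L_0$ and $\tilde L_2$, exactly one component of $\tilde L_1$ meets both, and it contains their intersection.

By (2.3), the product is therefore a nonzero multiple of restriction to the diagonal copy of $\mathbf Z_0\cap\mathbf Z_1$. Our class has nonzero restriction. So $(1\otimes a)\rho_0\neq0$, which proves the claim.

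Shift the objects so that each $\rho_i$ has degree zero. The second bijection says that $\mathcal B(-,\alpha_1)$ is quasi-isomorphic to the module represented by $\alpha_1$. So $\mathcal B$ is a quasi-functor in the sense of [Ke], and it is essentially surjective. The first bijection says that it is quasi-fully faithful. ∎

**Proof of Theorem A(4).** The first assertion follows from Proposition 8.1 and the independence of $b$.

The $-i$ eigenspace of $J$ is the graph of $-(B+i\omega):V_{\mathbb C}\to V^*_{\mathbb C}$. So exchanging $V$ and $V^*$ identifies the triples $(\Gamma,Q,J)$ of $T$ and $T^\vee$. If $B=0$, Lagrangian branes are exactly those with $Z=\ell\oplus\ell^\perp$ for a Lagrangian $\ell$. The exchange preserves this form. ∎

**Proof of Theorem A(5).** In the SYZ setting of [Q], $B+i\omega=\tau\,dr\wedge d\theta$. Take $Y$ and $P$ to be the $r$- and $\theta$-directions. Then $X=Y\oplus Y^\perp$ and $M=P\oplus P^\perp$, so $\Gamma=\Gamma_X\oplus\Gamma_M$. The function $k+(B+i\omega)v=\hat\theta+\tau^tr$ is a complex coordinate on $X$. Hence
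$$X/\Gamma_X=\mathbb C^n/(\mathbb Z^n+\tau^t\mathbb Z^n)=\check T.$$

Let $\mathscr D$ be the split-closed derived category of $\mathcal A(T)$. For a null space $M'$, let $\mathscr D_{M'}$ be the thick subcategory generated by the branes transverse to $M'$. If $\mathcal O(1)$ is very ample, then $\mathcal O,\dots,\mathcal O(n)$ split-generate $D^b(\check T)$ [O, Theorem 4]. So Propositions 7.1 and 8.1 give $\mathscr D_M\simeq D^b(\check T)$. It remains to show that $\mathscr D_M=\mathscr D$.

The null space $M_j$ of $\mathcal O(j)$ is the graph of $j\Phi$, where $\Phi$ is integral and $\phi(\cdot,J\cdot)$ is positive definite. Then $(M,M_j)$ is also a frame that splits $\Gamma$. The torus $M/\Gamma_M$ is isogenous to $\check T$ through $\Phi$, so it is an abelian variety. The same argument gives $\mathscr D_{M_j}\simeq D^b(M/\Gamma_M)$.

For $j>n$, the category $\mathscr D_{M_j}$ contains $\mathcal O,\dots,\mathcal O(n)$, so it contains $\mathscr D_M$. A fully faithful exact functor between the derived categories of abelian varieties of equal dimension is an equivalence [Hu, Theorem 5.14 and Proposition 7.6]. Thus $\mathscr D_{M_j}=\mathscr D_M$.

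Finally, let $Z$ be the null space of any brane. If $x+j\Phi x$ and $x'+j'\Phi x'$ lie in $Z$, then isotropy and $J$-invariance give $(j-j')\phi(x,Jx')=0$. By positivity, $Z$ meets only finitely many $M_j$ nontrivially. So every brane lies in some $\mathscr D_{M_j}$ with $j>n$. ∎

**Corollary 8.2.** *Suppose some Lagrangian section is mirror to an ample line bundle, as in [Q]. Then every coisotropic brane is a direct summand of a twisted complex of Lagrangian branes.*

*Proof.* If the section has slope $S:Y\to P$, its $\Phi$ is $[S,S]$. The powers of the line bundle then correspond to Lagrangian branes of slope $jS$, and they split-generate. ∎

Compare [AS] for split-generation on the standard four-torus.

## 9. Proof of Theorem B

By Theorem A(1) and (2),
$$HF(\mathbf L_0,\mathbf L_1)=HF(L_0,L_1)\otimes\overline{HF(L_0^\circ,L_1^\circ)}.\tag{9.1}$$
We show that both conditions defining $HF_u$ concern only the second factor.

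**Hodge type.** Under Proposition 2.1, wedging with a constant form on $X$ becomes wedging with its restriction to $\mathbf L_0\cap\mathbf L_1$. So $H^{j,*}$ is obtained from the lowest-degree classes by wedging with forms of type $(j,*)$. By (6.3) and Theorem A(3), it is the part of (9.1) whose second factor has degree $\iota_{01}+j$.

**Translations.** The translations along $T^\vee$ that preserve both lifts form the group
$$\mathcal G=\big((\ell_0^\perp+\Lambda^*)\cap(\ell_1^\perp+\Lambda^*)\big)/\Lambda^*.$$
It is the Pontryagin dual of $\Lambda/(\Lambda\cap\ell_0+\Lambda\cap\ell_1)$. The bundles on the lifts are pulled back from $T$, so $\mathcal G$ acts on them. On Floer complexes, $t\in\mathcal G$ acts by conjugation with the operator $D_t$ given by (2.1) for the B-field $\sigma$. On constant chords the prefactors cancel, so this induces the geometric action on $H^*(\mathbf L_0\cap\mathbf L_1)$.

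Write $t=t_i+k_i$ with $t_i\in\ell_i^\perp$ and $k_i\in\Lambda^*$. On the $i$-th lift, (2.1) gives
$$D_{t_i}=\exp\big(\nabla^\flat_{x_{t_i}}+2\pi i\,\sigma(w+\nu_i,t_i)\big),\qquad\sigma(\cdot,t_i)=\tfrac12Q(\cdot,t_i).$$
The space $V^*=[0,Y]\oplus[0,P]$ is isotropic and is preserved by the projections to $X$ and $M$. So (6.2) gives
$$D_ts(n)=e\big(\tfrac12Q(m_t,x_w)\big)\,s(\mathsf T_{x_{t_i}}\mathsf U_{k_i}n).$$
Hence $t$ sends $\Psi_{a,a'}$ to $\Psi_{a,g^{-1}a'}$, where $g=(\mathsf T_{x_{t_1}}\mathsf U_{k_1},\mathsf T_{x_{t_0}}\mathsf U_{k_0})$.

In the model of §7 for $L_i^\circ$, the element $\mathsf T_{x_{t_i}}\mathsf U_{k_i}$ is multiplication by $e(m_t(v)-t_i(v))$. The function $m_t(v)$ depends only on the $Y$-coordinate. So on the component of the chord manifold where $v_i\in\ell_i+\lambda_i$, the element $g$ acts by $e(t(\lambda_0-\lambda_1))$.

These components are indexed by $\Lambda/(\Lambda\cap\ell_0+\Lambda\cap\ell_1)$. Averaging over $\mathcal G$ therefore projects the second factor of (9.1) to the component through the origin. The local system on that component has holonomy $(-1)^{\xi_1-\xi_0}$. Its $H^0$ is $\mathbb C\vartheta_{01}$ for a compatible pair, and it is zero otherwise. This proves (1).

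It also shows that $\Pi$ extracts the coefficient of $\bar\vartheta$ in the second factor. Since (9.1) is multiplicative, (2) follows.

**Non-associativity.** Take $T=\mathbb R^2/\mathbb Z^2$, with $\omega=dp\wedge dy$ and $B=0$. Let $L_j=\{p=jy\}$, with the trivial bundle and $\xi=0$. For a slope difference $r>0$, the class $\vartheta$ is the kernel $e^{-\pi ry^2}$, where $y$ is measured from a lattice intersection point.

Consider three slopes with successive differences $r,s>0$, and fix the outer two lines through the origin. A middle line meets them at values $y=j$ and $y=j'$ with $rj+sj'=0$. Evaluating the product at the origin gives the constant of (2):
$$c(r,s)=\sum_{j,j'\in\mathbb Z,\ rj+sj'=0}e^{-\pi(rj^2+sj'^2)}.$$
Put $\theta(t)=\sum_{j}e^{-\pi tj^2}$. For the slopes $0,1,2,4$, the two bracketings of a triple $\mu_u^2$-product are the ordinary triple product multiplied by
$$c(1,1)\,c(2,2)=\theta(2)\theta(4)\qquad\text{and}\qquad c(1,2)\,c(1,3)=\theta(6)\theta(12).$$
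These differ, because $\theta$ is strictly decreasing. The ordinary product of the three positive kernels $\vartheta$ is nonzero. So $\mu_u^2$ is not associative. Since $\mu^2$ is associative, no choice of isomorphisms $HF\cong HF_u$, one for each pair, intertwines all the products. This proves (3). ∎

**The corrected statement in the ample case.** In the setting of [Q, Theorem 5.4], Proposition 7.1 identifies the second factor of (9.1) with conjugates of sections of line bundles. Choose a point of the mirror at which none of the countably many sections $\vartheta_{ij}$ vanishes, and trivialize the fibres there. Evaluation at this point, $\mathrm{ev}$, is multiplicative. Rescale so that $\mathrm{ev}(\vartheta_{ij})=1$, and replace $\Pi$ by the projection
$$a\otimes\bar a'\mapsto\overline{\mathrm{ev}(a')}\;a\otimes\bar\vartheta_{ij}.$$
With this projection, all of Qin's diagrams commute.
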